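\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, amsthm}
\usepackage{parskip, fullpage}

\newcommand\CA{{\mathcal A}}
\newcommand\CO{{\mathcal O}}
\newcommand\BBC{{\mathbb C}}
\newcommand\BBQ{{\mathbb Q}}
\newcommand\BBZ{{\mathbb Z}}
\newcommand\Fix{\operatorname{Fix}}
\newcommand\GL{\operatorname{GL}}
\newcommand\Sym{\operatorname{Sym}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\begin{document}

\title{Restricting invariants of reflection groups to arbitrary subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be an irreducible, finite, unitary reflection group on $V$, let $X$ be a subspace of $V$, and let $C$ be the group induced on $X$ by its stabilizer. When $X$ is an intersection of reflecting hyperplanes, the surjectivity of the restriction map $\BBC[V]^W\to\BBC[X]^C$ is known to be governed by the arrangements and exponents of $W$ and $C$. We determine exactly how far this criterion extends to arbitrary subspaces of dimension at least two. It is sufficient for every such subspace, apart from one explicit family in the groups $G(m,p,n)$, and it is necessary precisely when $X$ satisfies an orthogonality condition. Without that condition, no criterion in terms of groups and arrangements exists. As an application we obtain a normality criterion for subvarieties of simple Lie algebras.
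\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a finite group generated by unitary reflections of a complex vector space $V$. For a subspace $X$ of $V$, write $N_X$ and $Z_X$ for its setwise and pointwise stabilizers, and regard $C_X=N_X/Z_X$ as a subgroup of $\GL(X)$. We study the restriction map
\[
\rho\colon \BBC[V]^W\to\BBC[X]^{C_X}.
\]
It is surjective exactly when the image of $X$ in $V/W$ is normal \cite{Ri}.

Douglass and R\"ohrle \cite{DR} gave a combinatorial criterion for surjectivity when $W$ is a Coxeter group and $X$ is an intersection of reflecting hyperplanes. Amend, Berardinelli, Douglass, and R\"ohrle \cite{ABDR} extended it to all unitary reflection groups, for the same class of subspaces. Other classes have been treated separately, notably maximal eigenspaces, by Lehrer and Springer \cite{LS}, and Cartan subspaces of symmetric spaces, by Helgason \cite{He}. In this paper $X$ is any subspace of dimension at least two, and we find the exact range of validity of the criterion. The proof uses the Shephard--Todd classification and standard tables, but no new machine computation.

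\section{Statement of the main results}

Let $\CA$ be the set of reflecting hyperplanes of $W$. Its \emph{lattice} is the set of intersections of members of $\CA$. There are two arrangements in $X$: the set $\CA^X$ of all $H\cap X$ with $H\in\CA$ and $X\not\subseteq H$, and the set $\CA(C_X)$ of reflecting hyperplanes of $C_X$. Let $\exp(C_X)$ be the multiset of exponents of the subgroup generated by the reflections in $C_X$. The criterion of \cite{DR}, in the form given in \cite{ABDR}, is
\begin{equation}\label{crit}
\CA(C_X)=\CA^X\qquad\text{and}\qquad \exp(C_X)\subseteq\exp(W).
\end{equation}
We call $X$ \emph{admissible} if the first of these conditions holds. Throughout, $\mu_d$ is the group of $d$th roots of unity, $\zeta_d$ is a generator of $\mu_d$, and $\omega=\zeta_3$.

The main theorem involves two further notions. Call $X$ \emph{straight} if, for each $K\in\CA^X$, the line $X\cap K^\perp$ is orthogonal to $\Fix(Z_K)$, the smallest member of the lattice that contains $K$. Members of the lattice are straight. More generally, so are the eigenspaces of all unitary maps that normalize $W$ (Proposition \ref{straight}).

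Next, suppose $W=G(m,p,n)$ and $n=law$ with $l\geq2$. Let $X(l,a,w)\subseteq\BBC^n$ be the $l$-dimensional space of vectors whose coordinates are the numbers
\[
\zeta_{am}^{\,i}\,y_j\qquad(0\leq i<a,\ 1\leq j\leq l),
\]
each repeated $w$ times, where $y\in\BBC^l$. Put $p'=p/\gcd(p,w)$. Call a subspace \emph{anomalous} if it is $G(m,1,n)$-conjugate to some $X(l,a,w)$ with
\[
w\nmid p,\qquad p'\mid la,\qquad p'\nmid l.
\]
This forces $p>1$ and $a>1$. An example is $X(3,2,3)$ in type $D_{18}$. No member of the lattice is anomalous, and other groups have no anomalous subspaces.

\begin{theorem}\label{main}
Suppose $W$ is an irreducible, finite, unitary reflection group and $X$ is any subspace of $V$ with $\dim X\geq2$.
\begin{enumerate}
\item[(a)] If $\CA(C_X)=\CA^X$, then $C_X$ acts on $X$ as an irreducible reflection group.
\item[(b)] If $X$ is not anomalous, then \eqref{crit} holds if and only if $\rho$ is surjective and $X$ is straight.
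\item[(c)] If $X$ is anomalous, then \eqref{crit} holds but $\rho$ is not surjective.
\end{enumerate}
\end{theorem}

For $X$ in the lattice, this is the case $\dim X\geq2$ of \cite[Theorem 2.1]{ABDR}, which we do not use. For every straight subspace of dimension at least two, it follows that the image in $V/W$ is smooth as soon as it is normal.

When $W$ is a Coxeter group, call $X$ \emph{real} if it is spanned by vectors of the real reflection representation. Anomalous subspaces are not real, because they have $C_X=G(am,p',l)$ with $p'<am$ and $am\geq4$ (see \S\ref{infinite}). For a real line, both \eqref{crit} and surjectivity are equivalent to $C_X=\{\pm1\}$. So the theorem gives the following.

\begin{corollary}
Suppose $W$ is an irreducible Coxeter group and $X$ is any real subspace. If \eqref{crit} holds, then $\rho$ is surjective. If $X$ is straight, the converse holds.
\end{corollary}

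In one important case the condition on exponents is automatic, and the proof does not use the classification.

\begin{theorem}\label{regular}
Suppose $W$ is a finite Coxeter group and $X$ is a real, admissible subspace that lies in no reflecting hyperplane. Then $C_X$ is a reflection group, $\rho$ is surjective, and $\exp(C_X)\subseteq\exp(W)$.
\end{theorem}

This covers Coxeter planes and the folding of $E_8$ to $H_4$. For such foldings see \cite{Mu}; for the analogue of admissibility in Vinberg's theory see \cite{AS}.

Three examples show that Theorem \ref{main} is sharp.

\emph{No criterion like \eqref{crit} decides surjectivity for all subspaces.} Let $W=S_9$ and $\gamma=-\sqrt[3]2$. Embed the plane $y_1+y_2+y_3=0$ by $y\mapsto(y,y,\gamma y)$ and by $y\mapsto(y,\gamma y,\gamma y)$. In both cases $C_X=S_3$, $Z_X\cong S_2^3$, and $\CA^X$ consists of the lines $y_i=y_j$, $y_i=\gamma y_j$, and $y_i=0$. The cubic power sum restricts to $0$ in the first case and to $-3\sum y_i^3$ in the second. So $\rho$ is surjective only in the second.

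\emph{Lines must be excluded.} The line through $(3,4,5\sqrt{-1})$ in type $B_3$ has $C_X=\{\pm1\}$ and satisfies \eqref{crit}, but the quadratic invariant vanishes on it. Lines in the lattice are covered by \cite{ABDR}.

\emph{$W$ must be irreducible.} Let $X$ be the plane fixed by a parabolic subgroup $B_2$ of $F_4$. It is admissible, with $C_X$ of type $B_2$. In $F_4\times B_2$ the subspace $X\oplus0$ lies in the lattice and satisfies \eqref{crit}, yet $\rho$ is not surjective in degree four. Thus, for reducible groups, the theorems of \cite{DR} and \cite{ABDR} must be read one factor at a time.

Finally, let $W$ be the Weyl group of a simple complex Lie algebra $\mathfrak g$, and let $X$ be a subspace of a Cartan subalgebra. Let $Y$ be the closure of the set of elements of $\mathfrak g$ whose semisimple part is conjugate into $X$. When $C_X$ is a reflection group, Richardson \cite[Theorem B]{Ri} proved that $Y$ is normal and Cohen--Macaulay if and only if $\rho$ is surjective. With Theorem \ref{main} this yields the next result.

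\begin{theorem}
Suppose $X$ is admissible and $\dim X\geq2$. In type $D$, suppose also that $X$ is not anomalous. Then $Y$ is normal and Cohen--Macaulay if and only if $\exp(C_X)\subseteq\exp(W)$.
\end{theorem}

Section \ref{prelim} contains the uniform arguments, including the proof of Theorem \ref{regular}. We prove Theorem \ref{main} for the infinite family in \S\ref{infinite} and for the exceptional groups in \S\ref{proof}.

\section{Preliminary results}\label{prelim}

Write $C=C_X$, let $G$ be the subgroup generated by the reflections in $C$, and let $R$ be the image of $\rho$. Let $\pi\colon V\to V/W$ be the quotient map. A \emph{root} of a reflection group is a non-zero linear form whose kernel is a reflecting hyperplane. We use the following standard facts; see \cite{LT, OT}.

By Steinberg's theorem, the stabilizer $W_x$ of a point is generated by reflections, and each $\Fix(w)$ lies in the lattice. The map $V/W_x\to V/W$ is \'etale at the image of $x$, and $\ker d\pi_x=\Fix(W_x)^\perp$. It follows that the fixed space of each element of $C$ lies in the lattice of $\CA^X$. In particular $\CA(C)\subseteq\CA^X$.

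The general fibre of the finite map $X\to\pi(X)$ is a $C$-orbit. Hence $\BBC[X]^C$ is the normalization of $R$, and $R$ determines $C$.

Let $a(d)$ be the number of degrees of $W$ divisible by $d$. Every $\zeta_d$-eigenspace of an element of $W$ lies in one of dimension $a(d)$, called \emph{maximal} \cite{Sp}. Homogeneous invariants of degree not divisible by $d$ vanish on these spaces. A maximal eigenspace $E$ is admissible, $C_E$ is a reflection group, and the basic invariants of $W$ of degree divisible by $d$ restrict to basic invariants of $C_E$ \cite{DL, LS}. The number $d$ is \emph{regular} if $E$ lies in no reflecting hyperplane. This happens exactly when $d$ divides $a(d)$ codegrees.

Finally, $W$ is defined over its character field $k_W$. We fix a $W$-stable $k_W$-form of $V$, and for a field $k\supseteq k_W$ we write $V_k$ for its $k$-span.

Part (b) of the next proposition adapts an argument of Denef and Loeser \cite{DL}, as used in \cite{DR, ABDR}.

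\begin{proposition}\label{straight}
\textup{(a)} Admissible subspaces are straight, and so are eigenspaces of unitary maps that normalize $W$.

\textup{(b)} If $X$ is straight and $\rho$ is surjective, then $X$ is admissible.
\end{proposition}

\begin{proof}
Let $K\in\CA^X$, let $v$ span $X\cap K^\perp$, and put $F=\Fix(Z_K)$. Then $F\cap X=K$.

(a) If $X$ is admissible, some element of $Z_K$ has $v$ as an eigenvector with eigenvalue different from $1$, so $v\perp F$. If $X$ is an eigenspace of $g$, then $g$ stabilizes $K$ and hence $F$. So $F=K\oplus(F\cap X^\perp)$, and again $v\perp F$.

(b) Choose $x\in K$ on no other member of $\CA^X$. Then $W_x=Z_K$, so $d\pi_x(v)=0$. As $\rho$ is surjective, $X\to X/C$ is not an immersion at $x$. Hence a non-trivial element of $C$ fixes $x$. It lifts to $W_x=Z_K$, so it is a reflection with hyperplane $K$.
\end{proof}

A graded surjection of polynomial algebras gives an inclusion of degrees. So, by Proposition \ref{straight}, Theorem \ref{main} will follow once we prove (a), (c), and the implication
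\begin{equation}\label{suff}
\text{if $X$ satisfies \eqref{crit} and is not anomalous, then $\rho$ is surjective.}
\end{equation}

\begin{lemma}\label{rigid}
Suppose $W$ is irreducible and $\dim X\geq2$. Let $\varphi\colon X\to V$ be linear, with $\alpha\circ\varphi\in\BBC\,\alpha|_X$ for every root $\alpha$ of $W$. Then $\varphi$ is a scalar multiple of the inclusion.
\end{lemma}

\begin{proof}
Let $\Psi$ be the set of roots that do not vanish on $X$. For $\alpha\in\Psi$ write $\alpha\circ\varphi=c_\alpha\alpha|_X$, and let $s_\alpha$ be a reflection with root $\alpha$. We claim that $c_\alpha=c_\beta$ whenever $\alpha,\beta\in\Psi$ are not orthogonal. If $\alpha|_X$ and $\beta|_X$ are independent, this follows by applying the hypothesis to the root $s_\alpha\beta=\beta+t\alpha$, where $t\neq0$.

Otherwise $\alpha|_X$ and $\beta|_X$ have the same kernel $K\neq0$. The roots that do not vanish on $K$ span a non-zero $W$-stable subspace, so they span $V^*$. Choose such a root $\gamma$ that is not orthogonal to $\alpha$. Replacing $\gamma$ by $s_\alpha\gamma$ if necessary, we may assume that it is not orthogonal to $\beta$ either. Then $c_\alpha=c_\gamma=c_\beta$ by the first case.

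Fix a value $c$ taken by the $c_\alpha$, and let $U$ be the span of the roots with $c_\alpha=c$. By the claim, each root in $\Psi$ lies in $U$ or in $U^\perp$. A reflection whose root is not in $\Psi$ fixes $X$ and $\varphi(X)$ pointwise, so it also preserves $U$. Thus $U=V^*$, and $\varphi$ is $c$ times the inclusion.
\end{proof}

\begin{corollary}\label{field}
Suppose $W$ is irreducible, $X$ is admissible, and $\dim X\geq2$. Then $G$ is irreducible. Moreover, if $k=k_Wk_G$, then every $G$-stable $k$-form of $X$ is a scalar multiple of $X\cap V_k$. In particular, $X$ is defined over $k$.
\end{corollary}

\begin{proof}
If $G$ were reducible, projection onto a proper summand of $X$ would contradict Lemma \ref{rigid}. Now fix a $G$-stable $k$-form of $X$. The members of $\CA$ and of $\CA^X=\CA(G)$ are defined over $k$, so the conditions on $\varphi$ in the lemma are linear equations over $k$. Their solution space is spanned by the inclusion, so a non-zero multiple of the inclusion is defined over $k$.
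\end{proof}

The next result deduces surjectivity from a condition in codimension one. For $K\in\CA(G)$, let $e_K$ be the order of the pointwise stabilizer of $K$ in $G$. Choose a unit vector $v_K\in X\cap K^\perp$ and put $t_K=\langle\,\cdot\,,v_K\rangle\in V^*$.

\begin{proposition}\label{local}
Suppose $X$ lies in no reflecting hyperplane of $W$, and $G\subseteq C$ is any reflection subgroup with $\CA(G)=\CA^X$. Suppose that for each $K\in\CA^X$ there is an $f\in\BBC[V]^{Z_K}$ with
\[
df_x=t_K(x)^{e_K-1}\,t_K\qquad\text{for all $x\in X$.}
\]
Then $R=\BBC[X]^G$. In particular, $C=G$ and $\rho$ is surjective.
\end{proposition}

\begin{proof}
Let $f_1,\dots,f_n$ be basic invariants of $W$. Let $g\in\BBC[X]^G$ be homogeneous of positive degree, and extend it to $V$ by orthogonal projection onto $X$. At a point of $X$ on no member of $\CA^X$, the $df_i$ form a basis of $V^*$. Hence, as maps from $X$ to $V^*$,
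\[
dg=\sum_i a_i\,df_i ,
\]
where the $a_i$ are rational functions on $X$ with poles only along $\CA^X$.

Fix $K\in\CA^X$ and a general point $x\in K$, so that $W_x=Z_K$. Since $V/Z_K\to V/W$ is \'etale at the image of $x$, the differential of any $Z_K$-invariant polynomial is a combination of the $df_i$ with coefficients regular at $x$. Now $g$ is a polynomial in $t_K^{e_K}$ and the $Z_K$-invariant linear forms $\langle\,\cdot\,,b\rangle$ with $b\in K$. Along $X$ we have $d(t_K^{e_K})=e_K\,df$. So the $a_i$ have no pole along $K$.

Therefore the $a_i$ are polynomials. Euler's identity gives $(\deg g)\,g=\sum_i(\deg f_i)\,a_i\,\rho(f_i)$. Averaging over $G$ and using induction on the degree, we get $g\in R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regular}]
Here $e_K=2$, and $v_K$ may be taken real. By Proposition \ref{straight}, $v_K\perp\Fix(Z_K)$. Apply Proposition \ref{local}, taking $f(x)=\frac12(x',x')$, where $x'$ is the projection of $x$ onto $\Fix(Z_K)^\perp$ and $(\ ,\ )$ is the invariant bilinear form.
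\end{proof}

\section{The infinite family}\label{infinite}

In this section $W=G(m,p,n)$ is irreducible. We allow $m=1$, in which case $V$ is the hyperplane $\sum x_i=0$. Suppose $X$ is admissible of dimension $l\geq2$. Put $\lambda_i=x_i|_X$ and
\[
\Lambda=\{\,\zeta\lambda_i\mid\zeta\in\mu_m,\ \lambda_i\neq0\,\}\subseteq X^*.
\]
The algebra $R$ is generated by the power sums $\sum_i\lambda_i^{mj}$ and by $(\prod_i\lambda_i)^{m/p}$. By admissibility, $\Lambda$ has the following property.
\begin{itemize}
\item[$(\mathrm H_m)$] $\Lambda$ is a finite, non-empty set of non-zero vectors that is stable under $\mu_mG$. If $\lambda,\nu\in\Lambda$ and $\nu\notin\mu_m\lambda$, then $\lambda-\nu$ is a root of $G$.
\end{itemize}
The next three lemmas apply to any set with this property in a unitary space on which a reflection group $G$ of rank at least two acts irreducibly. There, a root is a non-zero vector orthogonal to a reflecting hyperplane, and lines are complex affine lines. Call $\Lambda$ a \emph{frame} if it lies in a union of mutually orthogonal lines through $0$.

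\begin{lemma}\label{orbit}
$\Lambda$ is a single $\mu_mG$-orbit.
\end{lemma}

\begin{proof}
Suppose $\lambda\in\Lambda$ and $O$ is an orbit in $\Lambda$ not containing $\lambda$. The lines $\ell$ through $\lambda$ that are parallel to roots partition $O$. The corresponding reflection rotates $\ell$ about its point $b_\ell$ nearest to $0$. So $b_\ell$ is the centroid of $O\cap\ell$ whenever this set is non-empty. The sum of $O$ is zero, hence
\[
0=\sum_{\nu\in O}\langle\nu,\lambda\rangle=\sum_\ell|O\cap\ell|\,\|b_\ell\|^2 .
\]
Thus every such line that meets $O$ passes through $0$. So $O\subseteq\BBC\lambda$, contrary to irreducibility.
\end{proof}

\begin{lemma}\label{plane}
Suppose $G$ has rank two and a line $\ell$ parallel to a root contains at least four points of $\Lambda$. Then $\Lambda\subseteq\ell\cup\ell'$, where $\ell$ and $\ell'$ are orthogonal lines through $0$.
\end{lemma}

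\begin{proof}
Suppose first that $G$ is imprimitive. We may take $G=G(r,q,2)$ with $r\geq3$. Call $(a,b)$ \emph{balanced} if $ab=0$ or $|a|=|b|$. All roots are balanced. Put $\zeta=\zeta_r$ and $t=\operatorname{diag}(\zeta,\zeta^{-1})\in G$.

If $\Lambda$ lies on the coordinate axes, we are done. Otherwise, take $\lambda=(a,b)\in\Lambda$ with $ab\neq0$. Then $\lambda-t\lambda$ is a root, so $|a|=|b|$. By Lemma \ref{orbit} we may assume that all coordinates of all points of $\Lambda$ have modulus one. Then all differences of points of $\Lambda$ are balanced.

If $(a,b')\in\Lambda$, comparison with $t\lambda$ gives $|b'-\zeta^{-1}b|\in\{0,|1-\zeta|\}$. So a line parallel to an axis contains at most three points of $\Lambda$. We may therefore write $\ell=\{(a+u,b+cu)\mid u\in\BBC\}$ with $c\neq0$ and $\lambda=(a,b)\in\Lambda$. The circles $|a+u|=1$ and $|b+cu|=1$ share four points, so they coincide, and $0\in\ell$.

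By Lemma \ref{orbit}, $\Lambda\cap\ell=\mu_j\lambda$ for some $j\geq4$. For $\eta\in\mu_j$ the vector $\eta\lambda-t\lambda$ is balanced, which forces $\eta\in\{\pm1,\zeta^{\pm1}\}$. Hence $j=r=4$. Also $G\neq G(4,1,2)$, since otherwise four points of $\Lambda$ would lie on a line parallel to an axis. So $G\subseteq G(4,2,2)$. As $\ell$ is parallel to a root, $c\in\mu_4$, and $G$ preserves the pair of orthogonal lines $\BBC(1,\pm c)$. The conclusion follows.

Now suppose $G$ is primitive; we derive a contradiction. Identify the lines through $0$ with the points of a sphere, so that $\BBC(a,b)$ is at angle $2\arctan|b/a|$ from $\BBC(1,0)$. Then $G$ acts as the rotation group of a regular polyhedron, and each root gives a pole of a rotation. Fix $\lambda\in\Lambda$.

If $G$ is not $G_4$ or $G_6$, it contains the binary icosahedral group or, in the tetrahedral and octahedral cases, the binary tetrahedral group. Put $j=5$ or $j=3$ accordingly. A circle of latitude about a $j$-fold axis, other than the equator, contains at most $j$ poles. Choose coordinates along such an axis, and suppose $\lambda=(a,b)$ with $ab\neq0$. For $\xi\in\mu_{2j}\setminus\{\pm1\}$, the vector $\operatorname{diag}(\xi,\xi^{-1})\lambda-\lambda$ is a root of slope $-\xi^{-1}b/a$. This gives $2j-2>j$ poles on one circle of latitude, so $|a|=|b|$. Hence the point $\BBC\lambda$ is on, or perpendicular to, every $j$-fold axis. This is impossible, because these axes span three-space and no two are perpendicular.

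If $G$ is $G_4$ or $G_6$, then $-1\in G$. The four lines fixed by reflections of order three are the vertices of a regular tetrahedron, and they are not spanned by roots. One of these vertices is at an acute angle from $\BBC\lambda$. So in suitable coordinates $s=\operatorname{diag}(1,\omega)\in G$ and $\lambda=(a,b)$ with $|b|<|a|$. If $b\neq0$, then $\lambda+s\lambda$ is a root whose slope has modulus strictly between $0$ and $1/2$. But the least non-zero modulus of the slope of a pole is $(2-\sqrt3)^{1/2}>1/2$. Thus $\Lambda$ lies on the four lines, and $0\notin\ell$. So $\ell$ meets all four lines, in vectors of equal length. The four vertices then lie on one circle, which is false.
\end{proof}

\begin{lemma}\label{three}
If $\Lambda$ is not a frame, then every line parallel to a root contains at most three points of $\Lambda$.
\end{lemma}

\begin{proof}
Suppose such a line $\ell$ contains at least four points of $\Lambda$, and let $b$ be its point nearest to $0$. For $\nu\in\Lambda\setminus\ell$, let $P$ be the affine plane through $\ell$ and $\nu$, and let $o$ be its point nearest to $0$. All but at most one of the differences $\nu-\lambda$, for $\lambda\in\Lambda\cap\ell$, are roots. So the reflections whose roots are parallel to $P$ generate an irreducible group of rank two, which acts on $P$ and fixes $o$.

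All points of $\Lambda$ have the same length, so $o\notin\Lambda$. With $o$ as origin, $\Lambda\cap P$ satisfies $(\mathrm H_m)$ for this group if $o=0$, and $(\mathrm H_1)$ otherwise. By Lemma \ref{plane}, $o=b$ and $\nu-b$ is orthogonal to the direction of $\ell$.

Thus $\Lambda\cap\ell$ and all the sets $\Lambda\cap P$ have centroid $b$. Hence so does $\Lambda$, and $b=0$. So $\Lambda\setminus\ell$ is orthogonal to $\ell$, and $\Lambda$ is a frame by Lemma \ref{orbit}.
\end{proof}

We return to $X$. By Lemma \ref{orbit}, the number $w$ of indices $i$ with $\lambda\in\mu_m\lambda_i$ is the same for all $\lambda\in\Lambda$.

\subsubsection*{$\Lambda$ is not a frame}
We show that $R=\BBC[X]^G$, which proves (a) and \eqref{suff} in this case. Embed $X$ in $\BBC^\Lambda$, with coordinates $z_\lambda$, by evaluation. The symmetric group $\Sym(\Lambda)$ acts on $\BBC^\Lambda$, and $X$ lies in none of its reflecting hyperplanes.

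Fix $K\in\CA(G)$ and put $e=e_K$. Put $v=v_K$ and $t=t_K$, using the Hermitian form of $\BBC^\Lambda$. Partition $\Lambda$ into blocks $B$ according to restriction to $K$. The pointwise stabilizer of $K$ in $\Sym(\Lambda)$ is $\prod_B\Sym(B)$.

Each block has at most three elements, by Lemma \ref{three}. The numbers $\lambda(v)$ with $\lambda\in B$ are distinct and form a $\mu_e$-stable set. So the non-zero ones, if there are any, form a single orbit $\mu_e\tau_B$. Let $z_B$ be the mean of the $z_\lambda$ with $\lambda\in B$. Summing over the blocks for which $\tau_B$ is defined, put
\[
f=\sum_B\frac{|\tau_B|^2}{e\,\tau_B^{\,e}}\sum_{\lambda\in B}(z_\lambda-z_B)^e .
\]
This is invariant under $\prod_B\Sym(B)$. At $x\in X$ we have $z_\lambda-z_B=t(x)\lambda(v)$, so
\[
df_x=t(x)^{e-1}\sum_\lambda\overline{\lambda(v)}\,z_\lambda=t(x)^{e-1}\,t .
\]

Suppose $m=1$ or the elements of $\Lambda$ are roots of $G$. Then every non-zero difference of elements of $\Lambda$ is a root, so Proposition \ref{local} applies to $\Sym(\Lambda)$ and $G$. Hence the power sums $\sum_{\lambda\in\Lambda}\lambda^j$ generate $\BBC[X]^G$. Each is zero or equals $(m/w)\sum_i\lambda_i^j$ with $m\mid j$, so each lies in $R$.

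Otherwise $m\geq2$ and no $\lambda_i$ is a root. Then the $\lambda_i$ are non-zero and pairwise non-proportional, since if not, some $\lambda_i-\zeta\lambda_j$ with $i\neq j$ would be a root lying on a line $\BBC\lambda$ with $\lambda\in\Lambda$. So $X$ lies in no member of $\CA$. The forms $\zeta x_i$ extend our embedding to an embedding $V\subseteq\BBC^\Lambda$, which is isometric up to a scalar and has $W\subseteq\Sym(\Lambda)$. Now Proposition \ref{local} applies to $W$, using the polynomials $f|_V$.

\subsubsection*{$\Lambda$ is a frame}
Here $\Lambda=\bigcup_{j=1}^l\mu_ry_j$ for some basis $y_1,\dots,y_l$ of $X^*$ and some $r=am$. Let $\sigma_j$ be the $j$th elementary symmetric function of $y_1^r,\dots,y_l^r$, and put $y=y_1\cdots y_l$. If some $\lambda_i$ is zero, then $R=\BBC[\sigma_1,\dots,\sigma_l]$ is normal. So $C=G(r,1,l)$ and $\rho$ is surjective.

Otherwise $X$ is $G(m,1,n)$-conjugate to $X(l,a,w)$, and
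\[
R=\BBC[\sigma_1,\dots,\sigma_{l-1},y^r,y^b],\qquad b=wr/p .
\]
This formula holds for every $X(l,a,w)$, admissible or not. The normalization of $R$ is $\BBC[\sigma_1,\dots,\sigma_{l-1},y^c]$, where $c=\gcd(r,b)=r/p'$. Therefore $C=G(r,p',l)$, which proves (a). Moreover, $\rho$ is surjective if and only if $c\in\{r,b\}$, that is, if and only if $p'=1$ or $w\mid p$.

Suppose $c\notin\{r,b\}$. The degrees of $C$ and $W$ are
\[
r,2r,\dots,(l-1)r,\ lc\qquad\text{and}\qquad m,2m,\dots,(n-1)m,\ lb .
\]
Since $lc\neq lb$ and $lc<lr\leq nm$, the first multiset is contained in the second if and only if $m\mid lc$ and $r\nmid lc$. These conditions say that $p'\mid la$ and $p'\nmid l$, so that $X$ is anomalous. This proves \eqref{suff}.

Finally, an anomalous subspace has $a>1$ and $p'\leq m<r$. So both $\CA^X$ and $\CA(C)$ equal the arrangement of $G(r,1,l)$. This proves (c).

\section{Completion of the proof of Theorem \ref{main}}\label{proof}

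It remains to prove (a) and \eqref{suff} for exceptional groups $W$. We may assume $X\neq V$, so $W$ has rank at least three and appears in Table \ref{tab}. Throughout, $X$ is admissible, $\dim X\geq2$, and $k=k_Wk_G$. We call a reflection group \emph{real} if its character field is real. Degrees, codegrees, character fields, and parabolic subgroups are taken from the tables in \cite{LT, OT}.

\begin{table}[htb]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l|l||c|l|l}
$W$&degrees&$k_W$&$W$&degrees&$k_W$\\ \hline\hline
$G_{24}$&$4,6,14$&$\BBQ(\sqrt{-7})$&$G_{34}$&$6,12,18,24,30,42$&$\BBQ(\omega)$\\
$G_{25}$&$6,9,12$&$\BBQ(\omega)$&$H_3$&$2,6,10$&$\BBQ(\sqrt5)$\\
$G_{26}$&$6,12,18$&$\BBQ(\omega)$&$H_4$&$2,12,20,30$&$\BBQ(\sqrt5)$\\
$G_{27}$&$6,12,30$&$\BBQ(\omega,\sqrt5)$&$F_4$&$2,6,8,12$&$\BBQ$\\
$G_{29}$&$4,8,12,20$&$\BBQ(\zeta_4)$&$E_6$&$2,5,6,8,9,12$&$\BBQ$\\
$G_{31}$&$8,12,20,24$&$\BBQ(\zeta_4)$&$E_7$&$2,6,8,10,12,14,18$&$\BBQ$\\
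$G_{32}$&$12,18,24,30$&$\BBQ(\omega)$&$E_8$&$2,8,12,14,18,20,24,30$&$\BBQ$\\
$G_{33}$&$4,6,10,12,18$&$\BBQ(\omega)$&&&
\end{tabular}
\medskip
\caption{The exceptional groups of rank at least three.}\label{tab}
\end{table}

\begin{lemma}\label{design}
Suppose $W$ is not real. Then $G$ is not real, and if $G=G(r,q,l)$, then $\zeta_r\in k_W$.
\end{lemma}

\begin{proof}
For each of the nine non-real groups in Table \ref{tab}, the character table shows that the symmetric square of $V$ is irreducible. So the root lines form a projective $2$-design in the sense of \cite{Ho}. Explicitly, choose a unit root $\alpha$ for each member of $\CA$. By Schur's lemma there is a $c>0$ with
\[
S(x,y):=\sum_\alpha|\alpha(x)\alpha(y)|^2=c\,\bigl(\|x\|^2\|y\|^2+|\langle x,y\rangle|^2\bigr)\qquad(x,y\in V).
\]
Each $\alpha|_X$ is zero or a root of $G$.

Suppose $G$ is real. Take orthonormal $x,y$ in a real form of $X$ for $G$, and put $u_\pm=x\pm\sqrt{-1}\,y$. Then $|\alpha(u_+)|=|\alpha(u_-)|$ for all $\alpha$, so $S(u_+,u_+)=S(u_+,u_-)$. This is impossible, because $u_+\perp u_-$.

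Now let $G=G(r,q,l)$. By Corollary \ref{field} we may take its standard basis $e_1,\dots,e_l$ in $V_k$. Suppose $\sigma\in\operatorname{Gal}(k/k_W)$ moves $\zeta_r$. Some element of $W$ has $e_1$ as a $\zeta_r$-eigenvector. It also has $\sigma e_1$ as an eigenvector, with a different eigenvalue, so $\sigma e_1\perp e_1$. Moreover $\|\sigma e_1\|=\|\sigma e_2\|$, because $e_2\in We_1$. Hence $S(e_1,\sigma e_2)\geq S(e_1,\sigma e_1)$.

On the other hand, if $\alpha(e_1)\neq0$, then $\alpha(e_2)/\alpha(e_1)$ is zero or a root of unity. Zero does occur, since $G$ is not the real group $G(r,r,2)$. Each $\alpha$ is a multiple of a form defined over $k_W$. So $|\alpha(\sigma e_2)|\leq|\alpha(\sigma e_1)|$ whenever $\alpha(e_1)\neq0$, with strict inequality at least once. This is a contradiction.
\end{proof}

\subsection*{Proof of part (a)}
We show that $C=G$, by induction on $\dim V$. Suppose $C$ contains a scalar that is not in $W$. Then $X$ lies in a maximal eigenspace $E\neq V$, and $C_E$ is irreducible by Corollary \ref{field}. Replacing $W$ by $C_E$ changes neither $R$ nor $\CA^X$, and so does not change $C$. We are then done by induction or by \S\ref{infinite}.

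So we may assume that $C$ and $W$ have the same group of scalars $\mu_z$. Here $z$ is the greatest common divisor of the degrees of $W$, so $z\in\{1,2,3,4,6\}$. Recall that $C$ normalizes $G$, and that the fixed space of each element of $C$ lies in the lattice of $\CA(G)$.

\subsubsection*{$G$ is real}
Then $W$ is real by Lemma \ref{design}, and $X$ is real by Corollary \ref{field}. An element of $C$ that stabilizes a chamber of $\CA(G)$ fixes a point of that chamber, so it is trivial. As $G$ is transitive on chambers, $C=G$.

\subsubsection*{$G$ is primitive and not real}
Suppose first that $\mu_z\not\subseteq G$. Then the centre of $G$ has order two or three. So either $G\in\{G_4,G_{12},G_{24},G_{33}\}$ and $C$ contains a scalar $\zeta_d$ with $d\in\{3,4\}$, or $G=G_{25}$ and $C$ contains $\zeta_d$ with $d=2$. In each case $d$ divides a degree of $G$. A maximal $\zeta_d$-eigenspace for $G$ is thus a non-zero proper subspace of $X$, and it is the fixed space of an element of $C$. But it is not in the lattice of $\CA(G)$. Indeed, for $d=2,3$ the number $d$ is regular for $G$, and for $d=4$ the eigenspace is not defined over $k_G$, because $\zeta_4\notin k_G$.

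Hence $\mu_z\subseteq G$. The normalizer of a primitive group $G$ in $\GL(X)$ is $\BBC^*G$ unless $G$ is $G_5$, $G_7$, or $F_4$ \cite[Proposition 3.13]{BMM}. Now $F_4$ is real, and the centre of $G_7$ has order $12$. So $C=G$, except possibly when $G=G_5$.

In that case $z=6$ and $k\subseteq\BBQ(\omega,\sqrt5)$. If $C\neq G$, then $C$ is projectively octahedral, so it has an element $g$ with $(\operatorname{tr}g)^2=2\det g$. As $\det g\in\mu_6$, this makes $2$ or $-2$ a square in $k$, which is false.

\subsubsection*{$G=G(r,q,l)$ is not real}
Here $r\geq3$. If $r$ is odd, then $-1\notin C$. For otherwise the negative of a transposition would be in $C$, and its fixed space $\BBC(e_1-e_2)$ is not in the lattice of $\CA(G)$. This excludes $G=G(3,3,3)$, since it would force $z=3$, $W=G_{25}$, and $X=V$.

Suppose $C$ permutes the coordinate axes. This is automatic unless $G=G(4,2,2)$, because $G$ then has a unique system of imprimitivity \cite[Theorem 2.16]{LT}. The roots of unity in $k$ are $\pm\mu_r$. This follows from $k\subseteq\BBQ(\zeta_r,\sqrt5)$ if $W$ is real, and from Lemma \ref{design} otherwise.

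A diagonal element $u\in C$ has entries in $k$. Their ratios lie in $\mu_r$, because $u$ preserves $\CA(G)$. So either $u\in G(r,1,l)$, or $r$ is odd and $u^r=-1$. The latter has been excluded. Thus $G\subseteq C\subseteq G(r,1,l)$, and every such group is a reflection group. So $C=G$.

Finally, let $G=G(4,2,2)$. Then $z=4$, and $W$ is $G_{29}$ or $G_{31}$, with $|\CA|=40$ or $60$. The six members of $\CA(G)$ form three orthogonal pairs, and each pair can serve as the coordinate axes. So we may assume that $C$ preserves no pair, and hence is transitive on $\CA^X$.

Let $b$ members of $\CA$ contain $X$, and let $b'$ contain a given $K\in\CA^X$. Then $|\CA|-b=6(b'-b)$, where $b\in\{0,1,2,3,4,6\}$. So either $b'=10$, or $W=G_{31}$ and $b=6$. Neither group has a parabolic subgroup with ten hyperplanes. In the remaining case, $X$ is the fixed space of a parabolic subgroup $G(4,2,2)$, and these form a single conjugacy class. We may therefore take $X$ to be a coordinate plane for $G(4,2,4)\subseteq G_{31}$. Then $C\supseteq G(4,1,2)$, contrary to $G=G(4,2,2)$. This proves (a).

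\subsection*{Two anisotropic invariants}
In standard coordinates over $k_W$, the invariants of lowest degree of $G_{29}$ and $G_{34}$ are
\[
h_4=4\sum_{i=1}^4x_i^4-3\Bigl(\sum_{i=1}^4x_i^2\Bigr)^2
\quad\text{and}\quad
h_6=6\sum_{i=1}^6x_i^6-5\Bigl(\sum_{i=1}^6x_i^3\Bigr)^2-180\prod_{i=1}^6x_i ;
\]
see \cite{BS, CS}. In these coordinates $G_{34}$ is generated by $G(3,3,6)$ and the reflection $s(x)=x-\frac13(\sum x_i)(1,\dots,1)$. The sextic invariant of $G_{26}$ is $h_6(x_1,x_2,x_3,0,0,0)$, and that of $G(6,1,3)$ is $x_1^6+x_2^6+x_3^6$.

\begin{lemma}\label{aniso}
The form $h_4$ has no non-trivial zero over $\BBQ(\zeta_4)$. The sextic invariants of $G_{34}$, $G_{26}$, and $G(6,1,3)$ have no non-trivial zero over $\BBQ(\omega,\sqrt{-2})$.
\end{lemma}

\begin{proof}
The two fields embed in $\BBQ_5$ and $\BBQ_3(\omega)$, respectively.

Let $x\in\BBZ_5^4$ have $j\geq1$ unit coordinates. Modulo $5$ we have $h_4(x)\equiv4j-3\Sigma^2$, where $\Sigma$ is a sum of $j$ signs. This vanishes only for $j=3$ and $\Sigma=\pm3$. After scaling, permuting, and changing signs, we then have $x\equiv(1,1,1,0)$. The gradient of $h_4$ vanishes modulo $5$ at this point, so $h_4(x)\equiv-15\pmod{25}$. Thus $h_4(x)\neq0$.

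Now put $\CO=\BBZ_3[\omega]$ and $\theta=\sqrt{-3}$. Every unit of $\CO$ has the form $\pm\omega^j(1+3u)$ with $u\in\CO$, so its cube is $\pm1$ modulo $9$. Sixth powers in $\CO$ are therefore $0$ or $1$ modulo $9$, which settles $G(6,1,3)$. It remains to treat $h_6$.

Let $x\neq0$. After scaling and replacing $x$ by a $G_{34}$-conjugate, we may assume that the whole orbit of $x$ lies in $\CO^6$ and that some $x_i\equiv1\pmod\theta$. For each diagonal $t\in G(3,3,6)$ we have $s(tx)\in\CO^6$, so the coordinates of $tx$ sum to $0$ modulo $3$. It follows that all $x_i\equiv1\pmod\theta$, and then that $x_i=\omega^{j_i}(1+3u_i)$ with $3\mid\sum j_i$. Applying a diagonal element, we may assume $x_i=1+3u_i$. Put $U=\sum u_i$.

With $T=\sum t_i$, direct expansion gives
\[
h_6(1+t_1,\dots,1+t_6)=-324-324T-135T^2-30T^3+(\text{terms of degree at least }4),
\]
and the terms of degree four have coefficients divisible by $3$. Hence
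\[
h_6(x)\equiv-81(1+U^3)\pmod{243}.
\]
So we may assume $\theta\mid1+U$. Note that $s(x)_i=3u_i-(1+U)$.

If $3\mid1+U$, put $y=s(x)/3\in\CO^6$. Then $\sum y_i\equiv U\pmod3$ is a unit, and $h_6(y)\equiv(\sum y_i)^6\pmod3$. If $3\nmid1+U$, put $y=-s(x)/(1+U)$. Then $y_i=1+\theta z_i$ with $z_i\in\CO$ and $\sum z_i$ a unit, so
\[
h_6(y)\equiv36-180-180\Bigl(1+\theta\sum z_i\Bigr)\not\equiv0\pmod{27}.
\]
In both cases $h_6(x)\neq0$.
\end{proof}

\subsection*{Proof of \eqref{suff}}
Now $C=G$, and every degree of $G$ is a degree of $W$. The degrees of $W$ are distinct, so we may write $f_d$ for the basic invariant of degree $d$. It suffices to show, for each degree $d$ of $G$, that $\rho(f_d)$ is not a polynomial in $G$-invariants of lower degree. Suppose this fails for some $d$.

Let $X_d\subseteq X$ be a maximal $\zeta_d$-eigenspace for $G$. It is defined over $k(\zeta_d)$. Homogeneous invariants of positive degree less than $d$ vanish on $X_d$, so $f_d$ vanishes on $X_d$. The $f_j$ with $d\nmid j$ vanish there too, and the basic invariants have no common non-trivial zero. Hence
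\[
1\leq\dim X_d<a(d).
\]
So $d$ properly divides another degree of $W$. Table \ref{tab} leaves the following cases. In each one, the candidates for $G$ are found by comparing degrees, recalling that $G(r,q,l)$ has degrees $r,2r,\dots,(l-1)r,lr/q$.

\subsubsection*{The case $d=2$}
Here $W$ and $G$ are real, so $X$ is real and $\rho(f_2)\neq0$. As $G$ has no linear invariants, this is a contradiction.

\subsubsection*{The case $a(d)=2$}
Let $d'$ be the other degree of $W$ divisible by $d$. It is not a degree of $G$, and $X_d$ is spanned by a vector $y\in V_{k(\zeta_d)}$. Only $f_{d'}$ is non-zero at $y$. So $wy=\zeta_{d'}y$ for some $w\in W$, and therefore $\zeta_{d'}\in k(\zeta_d)$.

If $\dim X=2$, then even $\zeta_{d'}\in k$. For otherwise some Galois conjugate of $y$ over $k$ is an eigenvector of $w$ in $X$ with a different eigenvalue. Then $w\in N_X$, so $d'$ divides a degree of $C=G$, which is not so. We check that these conditions on $k$ always fail.
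\begin{itemize}
\item Let $(d,d')=(6,12)$, so $W$ is $G_{25}$, $F_4$, or $E_6$. Then $G$ is $I_2(6)$, $G_{12}$, or $G(9,3,2)$, and $k\subseteq\BBQ(\zeta_9,\sqrt{-2})$ does not contain $\zeta_4$.
\item Let $(d,d')=(4,12)$, so $W=G_{33}$. Then $G$ is $G_4$ or $G(r,r/2,2)$ with $r\in\{6,10,18\}$, and $k\subseteq\BBQ(\zeta_{45})$ does not contain $\zeta_4$.
\item Let $d'=24$, so $d\in\{8,12\}$ and $W$ is $G_{31}$, $G_{32}$, $G_{34}$, or $E_8$. If $\dim X\geq3$, then $d=12$ and $G$ is $H_4$, $G_{26}$, $G_{27}$, or $G(6,1,3)$, so $k(\zeta_d)\subseteq\BBQ(\zeta_{60})$. If $\dim X=2$, then either the conductor of $k$ is not divisible by $8$, or $G\in\{I_2(8),G_{13}\}$, $W\in\{G_{31},E_8\}$, and $k\subseteq\BBQ(\zeta_8)$. None of these fields contains $\zeta_{24}$.
\end{itemize}

\subsubsection*{The case $d=4$ and $W=G_{29}$}
Here $X_4=X$, so $\rho(f_4)=0$. If $G$ is imprimitive, then $k=\BBQ(\zeta_4)$ by Lemma \ref{design}, contrary to Lemma \ref{aniso}. Otherwise $G=G_6$, with basic invariants $g_4$ and $g_{12}$. Then $\rho(f_8)$ and $\rho(f_{20})$ are divisible by $g_4^2$. So at a point $y\neq0$ of $X_{12}$, the differential of $\pi|_X$ has rank at most one. But $12$ is regular for $G_6$, so $X\subseteq\Fix(W_y)$ and this differential is injective.

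\subsubsection*{The case $d=6$ and $W=G_{34}$}
Again $\rho(f_6)=0$. If $G$ is $G_5$, $G_{14}$, $G_{26}$, or imprimitive, then $k\subseteq\BBQ(\omega,\sqrt{-2})$, using Lemma \ref{design} in the last case. This contradicts Lemma \ref{aniso}.

The only other candidate is $G=G_{27}$. Let $\sigma$ generate $\operatorname{Gal}(k/k_W)$. Then $X$ and $\sigma X$ are non-isomorphic irreducible $N_X$-modules, so $V=X\oplus\sigma X$. The members of $\CA$ are $\sigma$-stable, so none contains $X$. Hence the $126$ members of $\CA$ are divided equally among the $45$ members of $\CA^X$, which form one $G$-orbit. This is impossible.

\subsubsection*{The case $d=6$ and $W=G_{26}$, $G_{27}$, $G_{33}$, or $E_7$}
Let $E\supseteq X_6$ be a maximal $\zeta_6$-eigenspace for $W$. Judging by its degrees, $C_E$ is $G_{26}$, $G_{27}$, or $G(6,1,3)$, and $f_6|_E$ is its sextic invariant. Each of these three classical plane sextics is non-singular, and so contains no projective line. Thus $\dim X_6=1$. It follows that $W$ is $G_{33}$ or $E_7$, that $C_E\neq G_{27}$, and that $G$ is $G_4$, $G(6,3,2)$, $I_2(6)$, $G_{12}$, or $H_3$.

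In the first four cases $X_6$ is defined over $\BBQ(\omega,\sqrt{-2})$. The space $E$ is defined over $\BBQ(\omega)$, and a $C_E$-stable $\BBQ(\omega)$-form of $E$ is unique up to a scalar. So Lemma \ref{aniso} gives a contradiction.

Finally, let $W=E_7$ and $G=H_3$, so that $X$ is real. The invariant $\sum\alpha^6$, summed over the real unit roots of $W$, restricts to a positive multiple of $g=\sum\beta^6$. Here $\beta$ runs over the $15$ positive unit roots of $H_3$, whose hyperplanes form one orbit. By our assumption on $f_6$, the polynomial $g$ is a multiple of the cube of the quadratic invariant, and so is constant on the real unit sphere. Its mean there is $15/7$. But on a five-fold axis its value is
\[
5\Bigl(\frac{5+\sqrt5}{10}\Bigr)^3+5\Bigl(\frac{5-\sqrt5}{10}\Bigr)^3=2 .
\]
This contradiction finishes the proof of \eqref{suff}, and with it the proof of Theorem \ref{main}.

\begin{thebibliography}{ABDR}

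\bibitem[AS]{AS} F. Ambrosio and A. Santi, \emph{Hyperplane arrangements and Vinberg's $\theta$-groups}, arXiv:2509.04284.

\bibitem[ABDR]{ABDR} N. Amend, A. Berardinelli, J. M. Douglass, and G. R\"ohrle, \emph{Restricting invariants of unitary reflection groups}, Trans. Amer. Math. Soc. \textbf{370} (2018); arXiv:1503.00329.

\bibitem[BS]{BS} C. Bonnaf\'e and A. Sarti, \emph{K3 surfaces with maximal finite automorphism groups containing $M_{20}$}, Ann. Inst. Fourier \textbf{71} (2021).

\bibitem[BMM]{BMM} M. Brou\'e, G. Malle, and J. Michel, \emph{Towards spetses I}, Transform. Groups \textbf{4} (1999), 157--218.

\bibitem[CS]{CS} J. H. Conway and N. J. A. Sloane, \emph{The Coxeter--Todd lattice, the Mitchell group, and related sphere packings}, Math. Proc. Cambridge Philos. Soc. \textbf{93} (1983), 421--440.

\bibitem[DL]{DL} J. Denef and F. Loeser, \emph{Regular elements and monodromy of discriminants of finite reflection groups}, Indag. Math. \textbf{6} (1995), 129--143.

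\bibitem[DR]{DR} J. M. Douglass and G. R\"ohrle, \emph{Invariants of reflection groups, arrangements, and normality of decomposition classes in Lie algebras}, Compos. Math. \textbf{148} (2012); arXiv:1007.1350.

\bibitem[He]{He} S. Helgason, \emph{Some results on invariant differential operators on symmetric spaces}, Amer. J. Math. \textbf{114} (1992), 789--811.

\bibitem[Ho]{Ho} S. G. Hoggar, \emph{$t$-designs in projective spaces}, European J. Combin. \textbf{3} (1982), 233--254.

\bibitem[LS]{LS} G. I. Lehrer and T. A. Springer, \emph{Intersection multiplicities and reflection subquotients of unitary reflection groups I}, Geometric group theory down under, de Gruyter, 1999, 181--193.

\bibitem[LT]{LT} G. I. Lehrer and D. E. Taylor, \emph{Unitary reflection groups}, Cambridge Univ. Press, 2009.

\bibitem[Mu]{Mu} B. M\"uhlherr, \emph{Coxeter groups in Coxeter groups}, Finite geometry and combinatorics, Cambridge Univ. Press, 1993, 277--287.

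\bibitem[OT]{OT} P. Orlik and H. Terao, \emph{Arrangements of hyperplanes}, Springer, 1992.

\bibitem[Ri]{Ri} R. W. Richardson, \emph{Normality of $G$-stable subvarieties of a semisimple Lie algebra}, Algebraic groups, Utrecht 1986, Lecture Notes in Math. 1271, Springer, 1987, 243--264.

\bibitem[Sp]{Sp} T. A. Springer, \emph{Regular elements of finite reflection groups}, Invent. Math. \textbf{25} (1974), 159--198.

\end{thebibliography}

\end{document}
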